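\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\sg}{\mathsf{g}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\title[Leaves of minimal foliated spaces]{Realization of manifolds as leaves of minimal foliated spaces with prescribed holonomy}
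\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a connected Riemannian manifold of bounded geometry is isometric to a leaf of a minimal compact foliated space if and only if one of its coverings is approximately repeated throughout it. We also determine which regular coverings are the holonomy coverings of such leaves, and which ones are the holonomy coverings of dense leaves. In every case the ambient space can be chosen to be a matchbox manifold in which the holonomy covering of each leaf is a limit of the given one.
\end{abstract}

\maketitle

\section{Introduction}\label{s: intro}

The problem of recognizing the leaves of foliations on compact manifolds goes back to Sondow \cite{Sondow} and Sullivan \cite{Sullivan}. The classical obstructions, such as those of Ghys \cite{Ghys} and of Attie and Hurder \cite{AttieHurder}, exploit the recurrence that compactness imposes on a leaf. This recurrence is strongest in a minimal set, where Cass \cite{Cass} found a necessary condition that is invariant under quasi-isometries. The topological types of the leaves of minimal laminations by hyperbolic surfaces were studied by Alvarez, Brum, Mart\'{\i}nez and Potrie \cite{ABMP} and by Alvarez and Brum \cite{AlvarezBrum}.

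For isometry types in compact foliated spaces, the main results are due to \'Alvarez L\'opez and Barral Lij\'o. Improving on \cite{AB2017}, they proved that a connected Riemannian manifold $M$ of bounded geometry is a leaf of a matchbox manifold without holonomy, which can be taken minimal when $M$ is repetitive \cite[Theorem~1.1]{AB}. They also obtained Cantor transversals, or any prescribed holonomy covering $\widetilde M$, by a construction in which $M$ is no longer dense \cite[Theorems~1.2 and~1.3]{AB}. They left open the description of the pairs $(M,\widetilde M)$ that occur in minimal compact foliated spaces \cite[Section~1]{AB}. Even the class of manifolds $M$ that occur is not determined by their theorem, since a leaf with holonomy need not be repetitive.

We solve both problems. Say that $L$ is a \emph{uniform limit} of $M$ if every ball of $L$ has almost isometric copies in $M$, of any given accuracy, whose centers are relatively dense (see Section~\ref{ss: limits} for precise definitions). Thus $M$ is repetitive when it is a uniform limit of itself.

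\begin{thm}\label{t: leaves}
The following are equivalent for a connected Riemannian manifold $M$:
\begin{enumerate}[{\rm(i)}]
\item $M$ is isometric to a leaf of a minimal compact Riemannian foliated space.
\item $M$ is isometric to a leaf of a minimal Riemannian matchbox manifold.
\item $M$ has bounded geometry, and some covering of $M$ is a uniform limit of $M$.
\end{enumerate}
\end{thm}

Now let $p:\widetilde M\to M$ be a regular covering with deck group $\Gamma$. A \emph{limit} of $p$ is a regular covering of a smooth pointed limit of $M$ that records which loops of $M$ lift to loops of $\widetilde M$. It is a \emph{limit at infinity} if the base points diverge in $M$. Put
\begin{align*}
\UU(p)&=\{\,\Lambda\le\Gamma\mid\Lambda\backslash\widetilde M\text{ is a uniform limit of }M\,\}\;,\\
\DD(p)&=\{\,\Lambda\le\Gamma\mid\text{the identity covering of }\Lambda\backslash\widetilde M\text{ is a limit of $p$ at infinity}\,\}\;.
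\end{align*}
All of our realizations have the following property, which determines the non-trivial holonomy coverings of the whole space.
\begin{enumerate}
\item[$(*)$] The holonomy covering of every leaf that was not prescribed is a limit of $p$ at infinity, and every non-trivial limit of $p$ is the holonomy covering of some leaf.
\end{enumerate}

\begin{thm}\label{t: minimal}
Let $p:\widetilde M\to M$ be a regular covering of a connected Riemannian manifold of bounded geometry. The following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $M$ is isometric to a leaf with holonomy covering $p$ in a minimal compact Riemannian foliated space.
\item The same holds in a minimal Riemannian matchbox manifold satisfying~$(*)$.
\item $\UU(p)$ is non-empty and the intersection of its members is trivial.
\end{enumerate}
\end{thm}

\begin{thm}\label{t: dense}
Let $p$ be as in Theorem~\ref{t: minimal}. Then $M$ is isometric to a dense leaf with holonomy covering $p$ in a compact Riemannian foliated space if and only if every $\gamma\in\Gamma\setminus\{1\}$ lies outside some member of $\DD(p)$. In that case the space can be chosen to be a matchbox manifold satisfying~$(*)$, and its local transversals can be chosen to be Cantor spaces if and only if $\DD(p)\ne\emptyset$.
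\end{thm}

When $\Gamma$ is trivial, the first condition of Theorem~\ref{t: dense} is vacuous, condition~(iii) of Theorem~\ref{t: minimal} is repetitivity, and $(*)$ implies that no leaf has holonomy. So \cite[Theorem~1.1]{AB} is the case $\Gamma=\{1\}$, and our proof does not use it. Theorem~\ref{t: dense} also says exactly when the loss of density in \cite[Theorems~1.2 and~1.3]{AB} can be avoided. For instance, it cannot be avoided for the universal covering of a flat cylinder.

Countably many leaves can be prescribed at once.

\begin{thm}\label{t: families}
Let $p_\alpha:\widetilde M_\alpha\to M_\alpha$ be a non-empty countable family of regular coverings of non-compact connected Riemannian $n$-manifolds, with deck groups $\Gamma_\alpha$ and disjoint union $p:\widetilde M\to M$. The $p_\alpha$ are the holonomy coverings of distinct leaves of a minimal compact Riemannian foliated space if and only if $M$ has bounded geometry and, for every $\alpha$, the subgroups $\Lambda\le\Gamma_\alpha$ such that $\Lambda\backslash\widetilde M_\alpha$ is a uniform limit of $M$ form a non-empty family with trivial intersection. The space can then be chosen to be a matchbox manifold satisfying~$(*)$.
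\end{thm}

\begin{cor}\label{c: cocompact}
Let $L$ be a connected Riemannian manifold whose isometry group acts cocompactly, and let $p_\alpha:L\to M_\alpha$ be finitely many regular Riemannian coverings of non-compact manifolds. Suppose that, for every $R$, the balls of radius $R$ centered outside some compact subset of $M_\alpha$ are evenly covered. Then some minimal Riemannian matchbox manifold has the $M_\alpha$ as leaves, with holonomy coverings $p_\alpha$, while all of its other leaves are isometric to $L$ and have no holonomy.
\end{cor}

This applies to any finite family of non-compact convex cocompact hyperbolic $n$-manifolds. For $n=2$, a statement of this kind for topological types, and for countable families, is proved in \cite{ABMP}. It also follows that every non-trivial finitely generated group is the holonomy group of the only leaf with holonomy in some minimal matchbox manifold (Example~\ref{ex: examples}). Our criteria concern isometry types; we do not give an intrinsic criterion for quasi-isometry types.

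The conditions are necessary because limits of leaves are coverings of leaves, a form of Reeb stability due to Lessa \cite{Lessa} (Section~\ref{s: recurrence}). For the converse, a volume comparison shows that $p$ is trivial over a relatively dense family of large balls. In these balls we place nested copies of larger and larger pieces of the coverings $\Lambda\backslash\widetilde M$, and each copy is folded back onto $M$ by the covering map. We then color a net of $M$ compatibly with these maps, and the closure of the colorings is the transversal (Section~\ref{s: realization}).

Colored nets with normal coordinates are taken from \cite{AB}. Nested repetition is the usual way to construct Toeplitz systems; see \cite{GJS} for general groups. The control of stabilizers by finite colorings is used by Matte Bon and Tsankov \cite{MBT}, following Ellis, to realize uniformly recurrent subgroups; see also Elek \cite{Elek}. The main difference here is that the folding maps are not injective. This is what creates the holonomy, and it must not create more than is prescribed.

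\section{Preliminaries}\label{s: prelim}

\subsection{Riemannian manifolds}\label{ss: Riem}

Manifolds are $C^\infty$, second countable, without boundary, and of a fixed dimension $n\ge1$. Metric tensors are denoted by $\sg$, paths are piecewise smooth, balls $B(x,r)$ are open, and $B_r=B_{\R^n}(0,r)$. Points in different components are at infinite distance. A subset is \emph{relatively dense} if the distance to it is bounded, and \emph{$r$-separated} if its distinct points are at distance $\ge r$.

From now on, $M$ has components $M_\alpha$ and is of \emph{bounded geometry}: its injectivity radius is positive and every covariant derivative of its curvature is bounded, uniformly in $\alpha$. Then there is some $r_0>0$, smaller than the injectivity radius, such that the metric coefficients and the changes of coordinates of the normal charts of radius $r_0$ have uniformly bounded derivatives of each order \cite{Schick}. Our statements are invariant under scaling, so we assume $r_0>1000$. In particular, a Riemannian covering of a component of $M$ is injective on balls of radius $1000$.

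The volumes of the balls of a given radius are bounded above and away from zero. Suppose that $X\subset M$ has a bounded number of points in each unit ball, as separated sets do. Then, for every $r$, a greedy choice colors $X$ with finitely many colors so that distinct points at distance $\le r$ have different colors.

A smooth map $h$ between open subsets of complete Riemannian $n$-manifolds is called an \emph{$\epsilon$-map} if
\[
e^{-\epsilon}|v|\le|h_*v|\le e^\epsilon|v|\quad\text{for all }v\;,\qquad|\nabla dh|\le\epsilon\;.
\]
Put $\epsilon_k=2^{-k}/100$. By the chain rule, a composite of $\epsilon_k$-maps with distinct indices $k\ge j\ge1$ is a $3\epsilon_j$-map. Such a map $h$ changes lengths by a factor less than $1.1$. Hence, if it is defined on $B(z,r)$, every path from $h(z)$ of length $\le r/1.1$ lifts to a path from $z$.

\subsection{Limits of manifolds and coverings}\label{ss: limits}

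Coverings of connected manifolds are connected and carry the lifted metric. A \emph{regular covering} $p:\widetilde M\to M$ is a disjoint union of regular coverings $\widetilde M_\alpha\to M_\alpha$, with deck groups $\Gamma_\alpha$. It is \emph{trivial} if it has one sheet. Its \emph{intermediate coverings} are the maps $\Lambda\backslash\widetilde M_\alpha\to M_\alpha$ for $\Lambda\le\Gamma_\alpha$. A loop of $M$ is \emph{$p$-closed} if its lifts to $\widetilde M$ are closed; then so are its lifts to every intermediate covering. A subset of $M$ is \emph{$p$-trivial} if all of its loops are $p$-closed.

\begin{defn}
Let $(L,o)$ be a pointed complete connected Riemannian manifold. An \emph{$(R,m,\epsilon)$-copy} of $L$ in $M$ is a smooth embedding $\iota:B(o,R)\to M$ such that $|\nabla^l(\iota^*\sg_M-\sg_L)|<\epsilon$ for $0\le l\le m$. Its \emph{center} is $\iota(o)$. We say that $L$ is a \emph{uniform limit} of $M$ if the centers are relatively dense in $M$ for all $(R,m,\epsilon)$.

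Let $p'$ be a regular covering of $L$. The copy $\iota$ \emph{matches} $p'$ with $p$ if a loop $c$ at $o$ of length $<2R$ is $p'$-closed exactly when $\iota c$ is $p$-closed. We say that $p'$ is a \emph{limit} of $p$ if matching copies exist for all $(R,m,\epsilon)$, and a \emph{limit at infinity} if their centers can be chosen outside any compact subset of $M$.
\end{defn}

These notions of limit do not depend on $o$, as one sees by restricting copies. The group $\pi_1(B(o,R),o)$ is generated by loops of length $<2R$. So a copy matches $\id_L$ with $p$ if and only if its image is $p$-trivial, and we then call the copy \emph{$p$-trivial}.

Let $\UU_\alpha$ be the set of subgroups $\Lambda\le\Gamma_\alpha$ for which $L=\Lambda\backslash\widetilde M_\alpha$ is a uniform limit of $M$, and let $\DD_\alpha$ be the set of those for which $\id_L$ is a limit of $p$ at infinity.

\subsection{Foliated spaces}\label{ss: fol}

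We follow \cite[Chapter~11]{CandelConlon} and \cite[Section~2.4]{AB}. A \emph{Riemannian foliated space} is a Polish space with charts onto products $B\times T$ of a Euclidean ball and a \emph{local transversal}, and with Riemannian metrics on its leaves. The changes of coordinates and the metrics are smooth along the plaques, and all of their leafwise derivatives are continuous. It is \emph{minimal} if all leaves are dense. It is a \emph{matchbox manifold} if it is compact and connected with totally disconnected local transversals. The leaf through $t$ is denoted by $L_t$. Its \emph{holonomy covering} is the regular covering to which exactly the loops with trivial germinal holonomy lift as loops.

We use three standard facts about a compact Riemannian foliated space $\fX$. Its leaves have uniformly bounded geometry. The union of the leaves without holonomy is dense, by the Baire category argument of \cite{EMT,Hector}. Finally, the points at leafwise distance $<C$ from an open subset of a local transversal form an open set, and the points at leafwise distance $\le C$ from a compact set form a compact set.

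The next lemma is a version of the main theorem of \cite{Lessa}; compare also \cite[Section~1]{AlvarezCandel}. We include a proof because we need to identify the limit and to follow the holonomy of loops.

\begin{lem}\label{l: Reeb}
Let $t_i\to t$ in a local transversal $T$ of $\fX$, and let $\Gamma$ be the holonomy group at $t$. Suppose that every $\gamma\in\Gamma$ fixes $t_i$ either for all large $i$ or for only finitely many $i$. Let $\Lambda$ be the subgroup of elements of the first kind, and let $q:(L,o)\to(L_t,t)$ be the covering in which a loop at $t$ lifts to a loop at $o$ just when its holonomy is in $\Lambda$.

Then, given $(R,m,\epsilon)$, there is a finite set $F$ of holonomy transformations defined near $t$ with the following property. For all large $i$, there is an $(R,m,\epsilon)$-copy $\iota_i$ of $L$ in $L_{t_i}$ with center $t_i$ such that, for every loop $c$ at $o$ of length $<2R$, the holonomies of $qc$ and $\iota_ic$ are the germs at $t$ and $t_i$ of the same member of $F$.
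\end{lem}

\begin{proof}
Let $K$ be the closed ball of radius $R+1$ about $t$ in $L_t$. Cover $K$ by finitely many charts, each meeting $K$ in a single plaque. We take the first one to be a restriction of the chart defining $T$, and the others to miss a neighborhood of $t$. Project each chart onto its distinguished plaque. Embed $L_t$ in a Euclidean space, average these projections with a $C^\infty$ partition of unity, and apply a tubular retraction. This gives a $C^\infty$ map $\pi$ from a neighborhood of $K$ in $\fX$ to $L_t$, which is the identity on $K$ and is constant on a neighborhood of $t$ in $T$.

By the inverse function theorem with parameters, the closed ball of radius $R$ about $t$ in $L_t$ is covered by finitely many charts whose leafwise coordinate is $\pi$. By a Lebesgue number argument, the paths from $t$ in this ball of length $<2R$ follow finitely many chains of these charts. So, for large $i$, all of them lift through $\pi$ to leafwise paths from $t_i$. Let $F$ consist of the transformations defined by the closed chains. The lift of a loop ends at $\gamma(t_i)$, where $\gamma\in F$ represents its holonomy. Hence, for large $i$, it is closed if and only if the lift to $L$ from $o$ is closed.

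For $z\in B(o,R)$, choose a path $c$ from $o$ to $z$ of length $<R$, and let $\iota_i(z)$ be the endpoint of the lift of $qc$ from $t_i$. By the previous paragraph, $\iota_i$ is well defined and injective. We have $\pi\iota_i=q$, and in the above charts the transverse coordinate of $\iota_i$ is locally constant and converges to that of $q$. So $\iota_i$ is an embedding, and $\iota_i^*\sg\to\sg_L$ uniformly with all derivatives. The loops $qc$ and $\iota_ic$ follow the same chain, which gives the last assertion.
\end{proof}

\section{Recurrence of intermediate coverings}\label{s: recurrence}

\begin{thm}\label{t: necessary}
Let the components of $M$ be distinct leaves with dense union in a compact Riemannian foliated space $\fX$, and let $p$ be their holonomy covering. Then, for every $\alpha$:
\begin{enumerate}[{\rm(i)}]
\item every $\gamma\in\Gamma_\alpha\setminus\{1\}$ lies outside some member of $\DD_\alpha$;
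\item $\DD_\alpha\ne\emptyset$ if the local transversals have no isolated points; and
\item $\UU_\alpha$ is non-empty and has trivial intersection if $\fX$ is minimal.
\end{enumerate}
\end{thm}

\begin{proof}
Take $t\in M_\alpha$ in a local transversal $T$, and identify $\Gamma_\alpha$ with the holonomy group at $t$. Choose $t_i\to t$ in $T$ on leaves without holonomy. If $t$ is not isolated, we can assume $t_i\ne t$. If some $\gamma\ne1$ is given, we can assume $\gamma(t_i)\ne t_i$, because the points moved by $\gamma$ form an open set accumulating at $t$. Since $\Gamma_\alpha$ is countable, a subsequence satisfies the hypothesis of Lemma~\ref{l: Reeb}. We get a subgroup $\Lambda$, which does not contain $\gamma$, and a covering $L=\Lambda\backslash\widetilde M_\alpha$.

Fix $(R,m,\epsilon)$. For large $i$, the point $t_i$ is the center of an $(R+1,m,\epsilon/2)$-copy of $L$. Now fix $i$ and apply Lemma~\ref{l: Reeb} to arbitrary sequences converging to $t_i$. As $L_{t_i}$ has no holonomy, all points of $T$ close enough to $t_i$ are centers of copies of $(L_{t_i},t_i)$, of any given size and accuracy, whose loops have trivial holonomy. Composing the copies, we obtain an open neighborhood $V_i$ of $t_i$ in $T$ such that every point of $V_i\cap M$ is the center of a $p$-trivial $(R,m,\epsilon)$-copy of $L$.

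If $t_i\ne t$ for all $i$, choose $y_i\in V_i\cap M$ with $y_i\ne t$ and $y_i\to t$. These points leave every compact subset of $M$, so $\Lambda\in\DD_\alpha$. This proves~(i) and~(ii).

If $\fX$ is minimal, the open sets of points at leafwise distance $<C$ from $V_i$ cover $\fX$ as $C\to\infty$. One of them is $\fX$ by compactness. So $V_i\cap M$ is relatively dense in $M$ and $\Lambda\in\UU_\alpha$, which proves~(iii).
\end{proof}

The definition of $\UU_\alpha$ does not ask the copies to be $p$-trivial. We will need this property, and it turns out to be automatic.

\begin{prop}\label{p: volume}
Suppose that every $\UU_\alpha$ is non-empty and has trivial intersection. Then, for every uniform limit $L$ of $M$ and all $(R,m,\epsilon)$, the centers of the $p$-trivial $(R,m,\epsilon)$-copies of $L$ are relatively dense in $M$. If $M$ is compact, then $p$ is trivial.
\end{prop}

\begin{proof}
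Fix $r>1$. Let $v<\infty$ be the supremum of the numbers $u$ such that $\{\,y\in M\mid\vol B(y,r)>u\,\}$ is relatively dense. If $L'$ is a uniform limit of $M$ and $z\in L'$, then
\begin{equation}\label{e: volume}
\vol B(z,r)\le v\;.
\end{equation}
Indeed, for $r'<r$, an accurate copy of $B(z,r')$ with center $y$ lies in $B(y,r)$ and has almost the same volume as $B(z,r')$, and such centers are relatively dense.

Let $\nu>0$ be a lower bound for the volumes of the unit balls of $M$. The set $Y$ of points $y$ with $\vol B(y,r)>v-\nu$ is relatively dense. Take $y\in Y\cap M_\alpha$, the covering $q:L'\to M_\alpha$ defined by any $\Lambda\in\UU_\alpha$, and any $z\in q^{-1}(y)$. The map $q$ sends $B(z,r)$ onto $B(y,r)$. If it identified two points of $B(z,r-1)$, the unit balls about them would be disjoint subsets of $B(z,r)$ with the same image. This would give
\[
\vol B(z,r)\ge\vol B(y,r)+\nu>v\;,
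\]
contrary to~\eqref{e: volume}. So $q:B(z,r-1)\to B(y,r-1)$ is a diffeomorphism for every $z\in q^{-1}(y)$, and all lifts to $L'$ of loops in $B(y,r-1)$ are closed. Since $\UU_\alpha$ has trivial intersection, $B(y,r-1)$ is $p$-trivial.

As $r$ is arbitrary, the last assertion follows. Moreover, for large $r$, every ball of radius $r-1$ contains an $(R,m,\epsilon)$-copy of $L$. The copies contained in the balls $B(y,r-1)$ with $y\in Y$ prove the first assertion.
\end{proof}

\section{Realization of coverings as holonomy coverings}\label{s: realization}

\begin{thm}\label{t: construction}
Let $p$ be a regular covering of a manifold $M$ of bounded geometry. Let $\LL$ be a countable, possibly empty, family of intermediate coverings such that:
\begin{enumerate}[label={\rm(H\arabic*)}]
\item\label{H1} $\id_L$ is a limit of $p$ at infinity for every $L\in\LL$; and
\item\label{H2} every loop of $M$ that is not $p$-closed has a non-closed lift to some $L\in\LL$.
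\end{enumerate}
Then there is a compact Riemannian foliated space $\fM$, with totally disconnected local transversals, that has the following properties:
\begin{enumerate}[{\rm(i)}]
\item The components of $M$ are isometric to distinct leaves, with dense union and holonomy covering $p$.
\item $\fM$ satisfies~$(*)$.
\item If every component of $M$ is covered by a member of $\LL$, then the local transversals are Cantor spaces.
\item If, in addition, no component is compact and the centers of the $p$-trivial $(R,m,\epsilon)$-copies of $L$ are relatively dense for all $L\in\LL$ and all $(R,m,\epsilon)$, then $\fM$ is minimal.
\end{enumerate}
\end{thm}

The proof occupies this section. We refer to the hypotheses of~(iv) as the \emph{uniform case}.

\subsection{Patches}

Suppose that $\LL\ne\emptyset$. Fix a base point in each member, and list these pointed coverings as $q_k:(L_k,o_k)\to M$ ($k\ge1$), each one appearing infinitely often.

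\begin{prop}\label{p: patches}
There are numbers $R_0=0$, $R_1=1000$, $A_k\ge R_k$ and $R_{k+1}=1000A_k$ {\rm(}$k\ge1${\rm)}, compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $M$, and a family of open subsets of $M$, called \emph{patches}, as follows. Every patch $P$ has a \emph{level} $k\ge1$ and an embedding $\iota_P:B(o_k,100R_k)\to M$ whose image is $p$-trivial and whose inverse is an $\epsilon_k$-map. Thus $h_P=q_k\iota_P^{-1}$ is an $\epsilon_k$-map defined on $B(y,90R_k)$, where $y=\iota_P(o_k)$. Moreover:
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P1} $\iota_P(B(o_k,R_k))\subset P$, $\overline P\subset B(y,3R_k)$, $P\cap K_k=\emptyset$ and $\im h_P\subset K_k$.
\item\label{P2} Distinct patches are at distance $\ge7R_1$.
\item\label{P3} $d(h_P(\partial P),Q)\ge7R_j$ for every patch $Q$ of any level $j$.
\item\label{P4} If $1\le j\le k$, $r>0$, $R_{j-1}\le r\le R_j/50$ and $u\in\partial P$, then $P$ contains a ball $B(u',3r)$ with $d(u,u')\le30r$.
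\item\label{P5} There are patches of every level. In the uniform case, every ball of radius $11A_k$ that meets no patch of level $>k$ contains a patch of level $k$.
\end{enumerate}
\end{prop}

\begin{proof}
We first choose candidates for the centers. Given $R_k$, take $K_k$ so large that it contains $q_k(B(o_k,100R_k))$, the $k$th term of a fixed exhaustion of $M$ and, if $k>1$, the set $K_{k-1}$ and a point of the set $Y_{k-1}$ chosen at the previous step. Consider the points $y$ with $d(y,K_k)\ge1000R_k$ for which there is an embedding $\iota_y:B(o_k,100R_k)\to M$ with center $y$, with $p$-trivial image, and whose inverse is an $\epsilon_k$-map. Such points exist by~\ref{H1}. Let $Y_k$ be a maximal $1000R_k$-separated set of them.

Removing a compact set preserves relative density when no component is compact. So, in the uniform case, there is some $A_k\ge R_k$ with $d(\cdot,Y_k)\le A_k$ on $M$. Otherwise put $A_k=R_k$. This defines $R_{k+1}$. We regard the $Y_k$ as disjoint index sets.

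Next we define, by induction on $k$, open sets $D_k$ with
\[
B(o_k,R_k)\subset D_k\subset B(o_k,2R_k)\;,
\]
and we put $P_y=\iota_y(D_k)$ for $y\in Y_k$. Once $D_1,\dots,D_k$ are known, we make the following selection by descending induction on $j\le k$. A point $y\in Y_j$ is \emph{selected at stage $k$} if $B(y,10R_j)$ misses $P_{y'}$ for all $y'\in Y_{j+1}\cup\dots\cup Y_k$ selected at stage $k$.

To define $D_k$, let $Z_j\subset L_k$, for $j<k$, be the inverse image by $q_k$ of the set of points of $Y_j$ selected at stage $k-1$. The set $Z_j$ is $100R_j$-separated. Indeed, a path of length $<100R_j$ between two of its points projects to a loop at some $y\in Y_j$. This loop lies in the $p$-trivial ball $B(y,90R_j)$, so the path is closed. Now put $W_k=B(o_k,R_k)$ and, for $j=k-1,\dots,1$,
\[
W_j=W_{j+1}\cup\bigcup\{\,B(z,10R_j)\mid z\in Z_j,\ d(z,W_{j+1})<11R_j\,\}\;.
\]
Let $D_k=W_1$. Every $W_j$ is a finite union of balls of radius $\ge R_j$, and
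\begin{equation}\label{e: W}
d(\cdot,W_j)\le21\sum_{i<j}R_i\le22R_{j-1}\quad\text{on }\overline{D_k}\;.
\end{equation}
In particular, $D_k\subset B(o_k,2R_k)$. If the ball about $z\in Z_j$ is not added, then $d(z,W_j)\ge11R_j$ by the separation of $Z_j$, and so $d(z,D_k)\ge10R_j$ by~\eqref{e: W}. Whether it is added or not, we get
\begin{equation}\label{e: boundary}
B(z,10R_j)\cap\partial D_k=\emptyset\qquad(z\in Z_j,\ j<k)\;.
\end{equation}

The selections stabilize. If the status of $y\in Y_j$ changes from stage $k-1$ to stage $k$, then $B(y,10R_j)$ meets some $P_{y'}$ of higher level such that either $y'\in Y_k$ or the status of $y'$ changes too. Iterating, we get $d(y,Y_k)\le3R_k+13\sum_{i<k}R_i<4R_k$. Hence the status of a candidate at distance $<900R_k$ from $K_k$ is constant from stage $k-1$ on.

The patches are the sets $P=P_y$ with $y$ selected at all large stages, with $\iota_P=\iota_y$. A ball meets only finitely many sets $P_{y'}$. Therefore, for $y\in Y_j$,
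\begin{equation}\label{e: selection}
P_y\text{ is a patch}\iff B(y,10R_j)\text{ meets no patch of level}>j\;.
\end{equation}

Property~\ref{P1} is clear. Property~\ref{P2} and the second part of~\ref{P5} follow from~\eqref{e: selection} and the choice of the sets $Y_k$. A point of $Y_k\cap K_{k+1}$ is selected at stage $k$ and keeps this status, which gives the first part of~\ref{P5}.

For $j\ge k$, \ref{P3} holds because $\im h_P\subset K_j$. Let $j<k$, $Q=P_{y'}$ and $u\in\partial P$. If $d(h_P(u),y')<10R_j$, then $y'$ is selected at stage $k-1$, and by path lifting $\iota_P^{-1}(u)$ is at distance $<10R_j$ from $Z_j$. This contradicts~\eqref{e: boundary}. Since $Q\subset B(y',3R_j)$, we obtain~\ref{P3}.

In the situation of~\ref{P4}, the point $\iota_P^{-1}(u)$ is at distance $\le22r$ from a ball of radius $\ge R_j$ contained in $D_k$, by~\eqref{e: W}. Moving at most $26r$ along a minimizing geodesic towards its center, we reach the center of a ball of radius $4r$ contained in $D_k$. The image of this point by $\iota_P$ is the required $u'$.
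\end{proof}

If $\LL=\emptyset$, we take no patches, $R_0=0$, $R_k=1000^k$ for $k\ge1$, and any exhaustion $K_k$. The rest of the proof applies without change.

\subsection{Descent}

Let $j\ge1$ and $r\ge0$. If a point $z$ lies in a patch $P$ of level $\ge j$ and $B(z,r)\subset P$, the passage from $z$ to $h_P(z)$ is called a \emph{$(j,r)$-step}. By~\ref{P1} and~\ref{P2}, the patch is unique and the levels strictly decrease in consecutive steps. So the \emph{$(j,r)$-descent} of $z$, in which we take steps for as long as possible, is finite. Let $\rho(z)$ be the endpoint of the $(1,0)$-descent, and $\sigma_j(z)$ the endpoint of the $(j,R_j)$-descent.

The composite of the maps $h_P$ used in consecutive $(j,r)$-steps from $z$ is a $3\epsilon_j$-map defined on $B(z,10R_j)$. It is injective on $B(z,500)$, because the maps $q_k$ are injective on balls of radius $1000$. By path lifting, it changes the distance from $z$ to any point of $B(z,200)$ by a factor less than $1.1$.

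The following lemma will give both the density of our net and minimality. Its constant does not depend on the number of nested patches.

\begin{lem}\label{l: spreading}
Let $r>0$ satisfy $R_{j-1}\le r\le R_j/50$, and let $E\subset M$. Suppose that:
\begin{enumerate}[{\rm(a)}]
\item $E$ meets every ball of radius $r$ that meets no patch of level $\ge j$; and
\item if a $(j,r)$-step takes $z$ into $E$, then $z\in E$.
\end{enumerate}
Then $E$ meets every ball of radius $40r$.
\end{lem}

\begin{proof}
Let $z=z_0,\dots,z_m=w$ be the $(j,3r)$-descent of a point $z$, with $z_i$ in the patch $P_i$ for $i<m$.

Suppose first that $B(w,3r)$ meets no patch of level $\ge j$. By~(a), there is a path of length $<r$ from $w$ to $E$. Its successive lifts from $z_{m-1},\dots,z_0$ have length $<1.1r$, so their endpoints are related by $(j,r)$-steps. By~(b), $E$ meets $B(z,1.1r)$.

Otherwise, since the descent stops at $w$, the ball $B(w,3r)$ contains a point $u\in\partial Q$ for some patch $Q$ of level $\ge j$. Take $B(u',3r)\subset Q$ as in~\ref{P4}. By~\ref{P3}, $B(h_Q(u'),3r)$ meets no patch of level $\ge j$. So $E$ meets $B(u',1.1r)$ by the first case, and there is a path of length $<35r$ from $w$ to $E$.

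Every $z_{i+1}$ is at distance $<3r$ from a patch of level $\ge j$. By~\ref{P3}, the ball $B(z_i,5R_j)$ misses $\partial P_i$, and hence it lies in $P_i$. The successive lifts of our path have length $<39r$, so their endpoints are again related by $(j,r)$-steps. Thus $E$ meets $B(z,40r)$.
\end{proof}

\subsection{A colored net}

Let $X^0$ be a maximal $\frac1{40}$-separated subset of $M$, and let $X=\rho^{-1}(X^0)$. A point $z$ of a patch $P$ is in $X$ if and only if $h_P(z)\in X$. By Lemma~\ref{l: spreading} with $j=1$ and $r=\frac1{40}$, every unit ball meets $X$.

Choose a coloring $a^0$ of $X^0$ with finitely many colors such that distinct points at distance $\le200$ have different colors, and such that the color of a point determines whether it is at distance $\le200$ from a patch. Let $a=a^0\rho$ and $I=a(X)$. Then $ah_P=a$ on $X\cap P$.

\begin{claim}\label{cl: proper}
Distinct points of $X$ at distance $\le100$ have different colors.
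\end{claim}

\begin{proof}
Apply the maps $h_P$ to both points as long as they lie in a common patch. We obtain distinct points $x,x'$, with the original colors, at distance $\le110$. If neither lies in a patch, they are in $X^0$ and we are done. Otherwise, say, $x'$ lies in a patch $Q$, and $x$ lies in no patch by~\ref{P2}. Then $\rho(x)=x$ is at distance $\le110$ from $Q$. On the other hand, $d(x',\partial Q)\le110$, so $h_Q(x')$ is at distance $>200$ from all patches by~\ref{P3}. Hence $\rho(x')=h_Q(x')$, and the colors differ.
\end{proof}

In particular, $X$ has a bounded number of points in each unit ball.

For $x\in X$, let $\rho_x$ be the composite of the maps used in the $(1,0)$-descent of $x$. Thus $\rho_x=\rho_{h_P(x)}h_P$ if $x\in P$. Call $x,x'\in X$ \emph{adjacent} if
\[
0<d(x,x')<10\;,\qquad d(\rho_x(x),\rho_x(x'))\le6\;,\qquad d(\rho_{x'}(x),\rho_{x'}(x'))\le6\;.
\]
Distinct points at distance $\le5$ are adjacent, and adjacent points are at distance $<7$. If $B(x,10)\subset P$, then $h_P$ maps the neighbors of $x$ bijectively onto the neighbors of $h_P(x)$; surjectivity follows by path lifting.

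For distinct $i,i'\in I$, let $s_{ii'}=s_{i'i}$ be the involution of $X$ that exchanges adjacent points of colors $i$ and $i'$ and fixes all other points. It is well defined by Claim~\ref{cl: proper}. This gives an action on $X$ of the free product $G$ of groups of order two with generating set $S=\{s_{ii'}\}$. We also write $s_{ii}=1$.

For a reduced word $g=s_m\cdots s_1$, of length $|g|=m$, let $[g,x]$ be the broken geodesic through $x,s_1x,\dots,gx$. Put
\[
N_x=\{\,g\in G\mid gx=x\text{ and }[g,x]\text{ is $p$-closed}\,\}\;.
\]

\begin{claim}\label{cl: equivariance}
Let $P$ be a patch of level $k$, let $x\in X\cap P$, and suppose that $B(x,10|g|)\subset P$. Then $h_P(gx)=gh_P(x)$. Moreover, $gx=x$ if and only if the lift of $[g,h_P(x)]$ to $L_k$ from $\iota_P^{-1}(x)$ is closed. In particular, $g\in N_{h_P(x)}$ implies $g\in N_x$.
\end{claim}

\begin{proof}
The equality follows letter by letter from the correspondence of neighbors. The paths $h_P\circ[g,x]$ and $[g,h_P(x)]$ are homotopic with fixed endpoints, since corresponding pieces are much shorter than the injectivity radius. The lift of the first one is $\iota_P^{-1}\circ[g,x]$, which ends at $\iota_P^{-1}(gx)$. This proves the second assertion. The third follows because $q_k$ is an intermediate covering and $P$ is $p$-trivial.
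\end{proof}

Choose a linear isometry $f^0_z:\R^n\to T_zM$ for every $z\in X^0$. For $x\in X$, let $f_x:\R^n\to T_xM$ be determined by $(\rho_x)_*f_x=f^0_{\rho(x)}$, and let $\kappa_x=\exp_xf_x$ on $B_{100}$. The maps $f_x$ change lengths by a factor less than $1.1$, and $(h_P)_*f_x=f_{h_P(x)}$ for $x\in X\cap P$. On $B_3$, consider
\[
\sg_x=\kappa_x^*\sg_M\;,\qquad\tau_{s,x}=\kappa_{sx}^{-1}\kappa_x\;,\qquad\delta(x)=\big(\sg_x,(\tau_{s,x})_{s\in S\cup\{1\}}\big)\;.
\]
By bounded geometry, $\delta(X)$ has compact closure $\Delta$ in the $C^\infty$ topology. Fix a compatible metric $d_\Delta$ on it.

\begin{claim}\label{cl: delta}
$\sup_{x\in X}d_\Delta(\delta(x),\delta(\sigma_j(x)))\to0$ as $j\to\infty$.
\end{claim}

\begin{proof}
Let $\psi$ be the composite of the maps used in the $(j,R_j)$-descent of $x$. For $s\in S\cup\{1\}$, we have $\psi(sx)=s\psi(x)$ and $\psi_*f_{sx}=f_{s\psi(x)}$. So the map $\chi_s=\kappa_{s\psi(x)}^{-1}\psi\kappa_{sx}$, defined on $B_{50}$, fixes $0$ and its differential there is the identity.

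Since $\psi$ is a $3\epsilon_j$-map, the first and second derivatives of $\chi_s$ are uniformly bounded. Moreover, the curve $u\mapsto\chi_s(uv)$ solves the geodesic equation of the target metric up to an error $O(\epsilon_j)$, with the same initial conditions as the geodesic $u\mapsto uv$. By Gronwall's inequality, $\chi_s\to\id$ uniformly as $j\to\infty$, and hence also in $C^1$ on compact sets. This convergence is uniform in $x$.

Now $\chi_1^*\sg_{\psi(x)}=\kappa_x^*\psi^*\sg_M$ and $\tau_{s,\psi(x)}\chi_1=\chi_s\tau_{s,x}$. It follows that $\delta(x)$ and $\delta(\psi(x))$ become $C^0$ close on compact sets, uniformly in $x$. This suffices because $\Delta$ is compact.
\end{proof}

\subsection{The transversal}

For every $j\ge1$, choose a coloring $b_j$ of $X$ with finitely many colors such that $b_j(x)=b_j(x')$ implies the following:
\begin{enumerate}[label={\rm(C\arabic*)}]
\item\label{C1} $x=x'$ if $d(x,x')\le R_j$ or if $x,x'\in K_j$.
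\item\label{C2} $a(x)=a(x')$ and $d_\Delta(\delta(x),\delta(x'))\le1/j$.
\item\label{C3} Either both or neither of $x$ and $x'$ lie in patches of level $\ge j$.
\item\label{C4} $N_x$ and $N_{x'}$ have the same elements of length $\le R_j/10$.
\end{enumerate}
Each condition needs only finitely many colors, so a product coloring satisfies all four. Put $c_j=b_j\sigma_j$, and map $X$ to a countable product of finite sets by
\[
x\mapsto(c_j(gx))_{j\ge1,\,g\in G}\;.
\]
This map is injective by~\ref{C1}, since $\sigma_j$ is the identity on $K_j$. We identify $X$ with its image, and let $T$ be its closure, with a compatible metric $d_T$. The space $T$ is compact and totally disconnected. The action of $G$ extends to $T$ by shifting coordinates, and the functions $c_j$ extend continuously as coordinates. By~\ref{C2} and Claim~\ref{cl: delta}, the maps $a$ and $\delta$ are uniformly continuous for $d_T$, so they extend continuously too.

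If $R_k\ge R_j+10|g|$, a $(k,R_k)$-step from $x$ to $h_P(x)$ gives a $(j,R_j)$-step from $gx$ to $gh_P(x)$, by Claim~\ref{cl: equivariance}. So it does not change the coordinate $c_j(gx)$. Therefore
\begin{equation}\label{e: Toeplitz}
\sup_{x\in X}d_T(x,\sigma_k(x))\to0\quad\text{as }k\to\infty\;.
\end{equation}

For $t\in T$, let $G_t^0$ be the group of elements of $G$ that are the identity near $t$. Say that a sequence $x_j\in X$ \emph{converges rapidly} to $t$ if $c_i(gx_j)=c_i(gt)$ whenever $i\le j$ and $|g|\le j$. Every convergent sequence has a rapidly convergent subsequence.

\begin{prop}\label{p: transversal}
The following properties hold:
\begin{enumerate}[{\rm(i)}]
\item $G_x^0=N_x$ for all $x\in X$. If the component of $x$ is covered by a member of $\LL$, then $x$ is not isolated in $T$.
\item Let $x_j$ converge rapidly to $t$, and let $w_j=\sigma_j(x_j)$. Then $w_j\to t$. If $gt=t$, then, for all large $j$, we have $gw_j=w_j$, and $g\in G_{w_j}^0$ if and only if $g\in G_t^0$.
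\item In the uniform case, $V\cap X$ is relatively dense in $M$ for every non-empty open $V\subset T$.
\end{enumerate}
\end{prop}

\begin{proof}
We begin with two observations about a point $x\in X$. First,
\begin{equation}\label{e: germ}
10|g|\le R_j,\ g\in N_{\sigma_j(x)}\quad\Longrightarrow\quad g=\id\text{ on }\{\,t\in T\mid c_j(t)=c_j(x)\,\}\;.
\end{equation}
Indeed, if $x'\in X$ lies in this clopen set, then $g\in N_{\sigma_j(x')}$ by~\ref{C4}. So $g\in N_{x'}$ by Claim~\ref{cl: equivariance}, applied at each step. Such points $x'$ are dense in the set.

Second, let $\hat x\in L\in\LL$ lie over $x$. There are arbitrarily large $k$ with $L_k=L$ and $\hat x\in B(o_k,R_k/2)$. For a patch $P$ of such a level, put $x_P=\iota_P(\hat x)$. By~\ref{P1},
\begin{equation}\label{e: xP}
B(x_P,R_k/3)\subset P\;,\qquad h_P(x_P)=x\;,\qquad x_P\in X\setminus\{x\}\;.
\end{equation}
Hence $\sigma_j(x_P)=\sigma_j(x)$ for all $j<k$. By~\eqref{e: Toeplitz}, $x_P\to x$ in $T$ as $k\to\infty$.

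Let us prove~(i). Its last assertion follows from the second observation and~\ref{P5}. The inclusion $N_x\subset G_x^0$ follows from~\eqref{e: germ}, because $\sigma_j(x)=x$ for large $j$. Suppose that $gx=x$ and $g\notin N_x$. By~\ref{H2}, the loop $[g,x]$ has a non-closed lift from some $\hat x\in L\in\LL$. By~\eqref{e: xP} and Claim~\ref{cl: equivariance}, $gx_P\ne x_P$ when $k$ is large. So $g\notin G_x^0$.

In~(ii), the convergence follows from~\eqref{e: Toeplitz}. Let $gt=t$, and take $j$ with $|g|\le j$ and $10|g|\le R_j$. Then $c_j(gx_j)=c_j(x_j)$. Apply $(j,R_j)$-steps to $x_j$ and $gx_j$ for as long as both points admit one. They use the same patches, because their distance is less than $R_j$. By Claim~\ref{cl: equivariance}, we end with a pair $(x,gx)$, and still $c_j(gx)=c_j(x)$.

Suppose that one point $u$ of this pair admits a further step, in a patch $Q$. The other point $u'$ then lies in $Q$, satisfies $\sigma_j(u')=u'$, and is at distance $<R_j$ from $\partial Q$. So $d(u,\partial Q)<2R_j$. By~\ref{P3}, $h_Q(u)$ lies in no patch of level $\ge j$, and hence $\sigma_j(u)=h_Q(u)$. Now~\ref{C3} gives $c_j(u)\ne c_j(u')$, a contradiction. Thus neither point admits a step, so $x=w_j$ and $b_j(gw_j)=b_j(w_j)$. By~\ref{C1}, $gw_j=w_j$.

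If $g\in G_t^0$, then clearly $g\in G_{w_j}^0$ for large $j$. Conversely, if $g\in G_{w_j}^0=N_{w_j}$ with $j$ as above, then $g\in G_t^0$ by~\eqref{e: germ} applied to $x_j$.

To prove~(iii), take $x\in V\cap X$. The set $E=\{\,z\in M\mid\sigma_j(z)=\sigma_j(x)\,\}$ lies in $X$, and by~\eqref{e: Toeplitz} we can fix $j$ such that $E\subset V$. By the second observation, there is some $k>j$ such that every patch of level $k$ meets $E$. Apply Lemma~\ref{l: spreading} with level $k+1$ and $r=11A_k$. Its condition~(a) holds by~\ref{P5}, and~(b) holds because a $(k+1,r)$-step is a $(j,R_j)$-step. So $E$ is relatively dense.
\end{proof}

\subsection{The foliated space}

\begin{proof}[Proof of Theorem~\ref{t: construction}]
For $t\in T$, write $\delta(t)=(\sg_t,(\tau_{s,t})_s)$. The tensors $\sg_t$ are Riemannian metrics, because the $\sg_x$ are uniformly positive definite. For $i\in I$, let $T_i$ be the clopen subset of $T$ where $a=i$. Embed $T$ in $\R$, and put $\beta(v)=\max\{2-|v|,0\}$. Define $\Phi=(\Phi_i)_{i\in I}:M\to(\R^{n+2})^I$ by
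\[
\Phi_i(\kappa_x(v))=\beta(v)\,(1,v,x)\qquad(x\in X\cap T_i,\ v\in B_2)\;,
\]
and $\Phi_i=0$ elsewhere. For fixed $i$, the sets $\kappa_x(B_2)$ are disjoint by Claim~\ref{cl: proper}. The sets $\kappa_x(B_{1.1})$, for $x\in X$, cover $M$. So $\Phi$ is well defined and injective. Let $\fM$ be the closure of its image, which is compact, and let $U_i\subset\fM$ be the open set where the $i$th component is not zero.

Let $x\in X\cap T_i$ and $|v|\le2$. If $\kappa_x(v)\in\kappa_{x'}(B_2)$ with $a(x')=i'$, then $d(x,x')<5$, and so $x'=sx$ for $s=s_{ii'}$. Hence
\[
\Phi_{i'}(\kappa_x(v))=
\begin{cases}
\beta(\tau_{s,x}(v))\,(1,\tau_{s,x}(v),sx)&\text{if }a(sx)=i'\\
0&\text{otherwise}\;.
\end{cases}
\]
The right-hand side is defined and continuous for all $x\in T_i$. Thus $(v,x)\mapsto\Phi(\kappa_x(v))$ extends to a continuous map $\Psi_i:\overline{B_2}\times T_i\to\fM$. Its image is compact and contains a dense subset of $U_i$, so it contains $U_i$. The $i$th component of $\Psi_i(v,t)$ is $\beta(v)(1,v,t)$, and therefore $\Psi_i$ restricts to a homeomorphism $B_2\times T_i\to U_i$. The compact sets $\Psi_i(\overline{B_{1.1}}\times T_i)$ cover $\Phi(M)$, so the sets $U_i$ cover $\fM$. On the overlaps,
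\begin{equation}\label{e: transition}
\Psi_{i'}^{-1}\Psi_i(v,t)=(\tau_{s,t}(v),st)\;,\qquad s=s_{ii'}\;.
\end{equation}
There we also have $\sg_t=\tau_{s,t}^*\sg_{st}$, first for $t\in X$ and then by continuity. So $\fM$ is a Riemannian foliated space with local transversals $T_i\equiv\Psi_i(\{0\}\times T_i)$.

The map $\Phi$ is an injective local isometry into the leaves. By completeness, it identifies the components of $M$ with distinct leaves, and their union is dense. By~\eqref{e: transition}, the holonomy of a leafwise loop at $t\in T_i$ is the germ of an element $g\in G$ fixing $t$, read from a chain of plaques that covers the loop. If $t=x\in X$, the loop is homotopic to $[g,x]$. Since $G_x^0=N_x$, its holonomy is trivial if and only if it is $p$-closed. This proves~(i).

Let us prove~(ii). Take $t\in T$, a sequence $x_j$ converging rapidly to $t$, and $w_j=\sigma_j(x_j)$. By Proposition~\ref{p: transversal}~(ii), Lemma~\ref{l: Reeb} applies to $w_j\to t$, with $\Lambda$ equal to the whole holonomy group. Given $(R,m,\epsilon)$, we get copies of $L_t$ in $M$ with center $w_j$ for all large $j$. Apply Proposition~\ref{p: transversal}~(ii) to elements of $G$ that represent the members of the finite set $F$ near $t$. It shows that, for large $j$, these copies match the holonomy covering of $L_t$ with $p$. If $L_t$ is not a component of $M$, then $t\notin X$, so $w_j$ leaves every compact subset of $M$. This gives the first half of~$(*)$.

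Now let $p':\widetilde L\to L$ be a non-trivial limit of $p$. Take matching $(j,j,1/j)$-copies of $L$, and points $x_j\in X$ at distance $<1$ from their centers. After passing to a subsequence, $x_j$ converges rapidly to some $t$. For large $j$, there are loops of bounded length at $x_j$ that are not $p$-closed. Patches are $p$-trivial, so $w_j=x_j$ for large $j$. Thus we have matching copies of both $L$ and $L_t$, of growing size and accuracy, with centers at distance $<1$. By the Arzel\`a--Ascoli theorem, the composites of the former with the inverses of the latter subconverge to an isometry $L\to L_t$. Uniformly close loops are freely homotopic, so this isometry identifies the $p'$-closed loops with the loops of trivial holonomy. This gives the second half of~$(*)$.

Property~(iii) follows from Proposition~\ref{p: transversal}~(i) and the density of $X$ in $T$. For~(iv), let $V$ be a non-empty clopen subset of some $T_i$. By Proposition~\ref{p: transversal}~(iii), there is some $C$ such that the compact set of points at leafwise distance $\le C$ from $V$ contains $M$. This set is then all of $\fM$. So every leaf meets every such $V$, and $\fM$ is minimal.
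\end{proof}

\section{Proofs of the main theorems and examples}\label{s: proofs}

We use the following remark to verify~\ref{H2}. A loop of $M_\alpha$ that is not $p$-closed lifts to a path from some point $\tilde z$ to $\gamma\tilde z$ with $\gamma\ne1$. If $\gamma\notin\Lambda$, the projection of this path to $\Lambda\backslash\widetilde M_\alpha$ is not closed. Note also that a foliated space with a dense leaf is connected.

\begin{proof}[Proof of Theorem~\ref{t: dense}]
The conditions are necessary by Theorem~\ref{t: necessary}. Conversely, for every $\gamma\ne1$, choose a member of $\DD(p)$ that does not contain it. If $\Gamma$ is trivial and $\DD(p)\ne\emptyset$, choose its only member. Apply Theorem~\ref{t: construction} to the corresponding family of intermediate coverings.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{t: minimal} and~\ref{t: families}]
The conditions are necessary by Section~\ref{ss: fol} and Theorem~\ref{t: necessary}~(iii). Assume that they hold. If $M$ is compact and connected, then $p$ is trivial by Proposition~\ref{p: volume}, and we take $\fM=M$. Otherwise no component is compact. Since $\Gamma_\alpha$ is countable, every $\UU_\alpha$ has a non-empty countable subfamily with trivial intersection. Let $\LL$ consist of the corresponding intermediate coverings. Then~\ref{H2} holds. By Proposition~\ref{p: volume}, \ref{H1} holds too, and we are in the uniform case. So Theorem~\ref{t: construction} gives a minimal matchbox manifold satisfying~$(*)$.
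\end{proof}

\begin{proof}[Proof of Theorem~\ref{t: leaves}]
Clearly (ii) implies~(i), and (i) implies~(iii) by Theorem~\ref{t: minimal}. Assume~(iii), and let $H\le\pi_1M$ define a covering that is a uniform limit of $M$. Let $N$ be the intersection of the conjugates of $H$, and let $p$ be the regular covering defined by $N$. Conjugate subgroups define isometric coverings, so all conjugates of $H/N$ belong to $\UU(p)$. Their intersection is trivial, and Theorem~\ref{t: minimal} gives~(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c: cocompact}]
Let $M=\bigsqcup_\alpha M_\alpha$. For every $R$, the balls of radius $R$ centered outside some compact subset of $M$ are $p$-trivial and isometric to balls of $L$. Hence $M$ has bounded geometry. The orbit of a base point under the isometry group of $L$ projects to a relatively dense subset of $M$. Outside a compact set, its points are centers of isometric copies of radius $R$. So $\{1\}\in\UU_\alpha$ for every $\alpha$, and Theorem~\ref{t: families} applies. A limit of $p$ at infinity is the identity covering of a pointed limit of $L$, and such a limit is isometric to $L$ by cocompactness. The assertion about the other leaves now follows from~$(*)$.
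\end{proof}

\begin{ex}\label{ex: examples}
Corollary~\ref{c: cocompact} applies in the following cases.
\begin{enumerate}[(a)]
\item The complete flat M\"obius band is evenly covered by the flat cylinder away from its central circle. It is therefore a leaf of a minimal matchbox manifold whose other leaves are cylinders. It is not repetitive, so it must have holonomy in any minimal realization.

\item Let $M$ be a non-compact convex cocompact hyperbolic manifold with $\pi_1M\ne1$, and let $L$ be the hyperbolic space. The lengths of the essential loops of the convex core are bounded away from zero, and the projection to the core contracts exponentially with the distance. So the injectivity radius of $M$ tends to infinity at infinity, as required.

\item Let $\Gamma$ be a finitely generated group, and let $L$ be a regular covering of a closed hyperbolic surface with deck group $H=\Gamma*\Z$. Put $M=\Gamma\backslash L$, and fix a compact $C\subset L$ with $HC=L$. If $\gamma\in\Gamma\setminus\{1\}$ moves a point of $hC$ by at most $2R$, then $h^{-1}\gamma h$ lies in a finite set depending only on $R$. A free factor is malnormal, so this happens for only finitely many cosets $\Gamma h$. Hence the balls of radius $R$ centered outside a compact subset of $M$ are evenly covered. We obtain a minimal matchbox manifold by hyperbolic surfaces in which $M$ has holonomy group $\Gamma$ and no other leaf has holonomy.
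\end{enumerate}
\end{ex}

\end{document}
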